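\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,booktabs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}
\newtheorem{op}[theo]{Open Problem}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\prof}{prof}
\DeclareMathOperator{\Tr}{Tr}

\title{McFarland, Spence and Chen difference sets\\ with odd Sylow subgroups of unbounded exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

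\begin{abstract}
The constructions of difference sets due to McFarland, Spence and Chen are based on a vector space over a field $\F_q$ of characteristic $p$. For odd $p$, this space is the Sylow $p$-subgroup of the ambient group. In 1995, Ma and Schmidt proved that for McFarland parameters the Sylow $p$-subgroup of an abelian ambient group must be elementary abelian, provided that $p$ is odd and self-conjugate modulo the exponent of the group. Whether the conclusion holds without self-conjugacy has remained open. We show that it fails for every odd prime $p$, and that no bound on the exponent in terms of $q$ can replace it. Namely, \emph{every} finite abelian $p$-group is a direct factor of an abelian group containing a difference set with McFarland parameters over $\F_q$. Here $q$ can be any odd prime power larger than $140$ which is not a prime congruent to $3$ modulo $4$. We obtain the same conclusion for Spence parameters, and for Chen parameters over all fields of odd order occurring in Chen's construction. The main step is to concatenate $q^{n+1}$ functions on $\F_q^n$ so that the resulting spectrum is flat, whereas McFarland's construction uses the $q^n$ linear functions. Such concatenations are obtained from weighing matrices and Jacobi sums by means of a graph covering and a tiling theorem of Gruslys, Leader and Tomon.
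\end{abstract}

\section{Introduction}

A subset $D$ of a finite abelian group $G$ is a \emph{difference set} if all nonzero elements of $G$ have the same number $\lambda$ of representations as a difference of two elements of $D$. The integer $|D|-\lambda$ is its \emph{order}. Difference sets describe the symmetric designs with a regular automorphism group, and the nontrivial ones in elementary abelian $2$-groups are the supports of bent functions. A basic question about any family of parameters is which groups realize it, see~\cite[Chapter VI]{BJL}. For abelian $2$-groups, for instance, the answer is given by a bound on the exponent~\cite{Kraemer}.

We study this question for three classical families, found by McFarland~\cite{McF}, Spence~\cite{Spence} and Chen~\cite{Chen}. Let $q$ be a power of an odd prime $p$, let $d\ge1$, and put $\pi_d=1+q+\dots+q^d$. The parameters are as follows, where $q_0$ is a power of $3$ or an even power of an odd prime.
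\begin{center}
\begin{tabular}{lllll}
\toprule
Family & Field size & $|G|$ & $|D|$ & Order\\
\midrule
McFarland & $q$ & $q^{d+1}(\pi_d+1)$ & $q^d\pi_d$ & $q^{2d}$\\
Spence & $q=3$ & $q^{d+1}\pi_d$ & $q^d(\pi_d+1)$ & $q^{2d}$\\
Chen & $q=q_0^2$ & $4q^{d+1}\pi_d$ & $q_0q^d\bigl(2(q_0-1)\pi_d+1\bigr)$ & $q^{2d+1}$\\
\bottomrule
\end{tabular}
\end{center}
In each case the Sylow $p$-subgroup $P$ of $G$ has order $q^{d+1}$. The original constructions take $P=\F_q^{d+1}$ and put a union of parallel hyperplanes into each coset of $P$.

The available evidence suggested that the vector space is unavoidable. Ma and Schmidt~\cite{MS} showed that, for McFarland parameters, $P$ is elementary abelian whenever $p$ is self-conjugate modulo the exponent of $G$. Arasu and Ma~\cite{AM} reached the same conclusion without self-conjugacy for difference sets of order $81$. Schmidt's field descent~\cite{Sch99} gives weaker exponent bounds that need no such assumption. The recursive construction of Davis and Jedwab~\cite{DJ} does yield McFarland parameters with a Sylow subgroup that is not elementary abelian, but in characteristic two; see also~\cite{ACP}. For Hadamard parameters, Sylow $3$-subgroups of arbitrarily large exponent are known~\cite{ADJS}. Recently, Gauss sums have been used to go beyond the self-conjugate setting for Hadamard difference sets~\cite{Sch26} and for group invariant Butson matrices~\cite{OS}. As far as we know, however, no abelian difference set with McFarland parameters and $q$ odd has been found in which $P$ is not elementary abelian, and the same holds for the Spence and Chen parameters above. The survey~\cite[Open Problem 20]{PPZK} asks, more modestly, for difference sets provably inequivalent to those of McFarland, to be obtained by methods from the theory of bent functions.

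Our main result shows that $P$ can have any prescribed direct factor.

\begin{theo}\label{th:main}
Let $p$ be an odd prime, let $q=p^\ell$, and let $A$ be any finite abelian $p$-group. In each of the following cases there are infinitely many $d$ for which an abelian group with Sylow $p$-subgroup of the form $A\times\Z_p^s$ contains a difference set with the indicated parameters:
\begin{enumerate}[i)]
\item McFarland parameters, if $\ell$ has an odd divisor larger than $1$;
\item McFarland parameters, if $q\equiv1\pmod 4$ and $q>140$;
\item Spence parameters, if $q=3$;
\item Chen parameters, if $q=q_0^2$, where $q_0$ is a power of $3$ or an even power of $p$.
\end{enumerate}
\end{theo}

Cases i) and ii) together contain every odd prime power $q>140$ except for the primes congruent to $3$ modulo $4$. Some exception is necessary, since the statement for McFarland parameters is false when $q=3$, see Remark~\ref{rem:three}.

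The proof starts from the observation that the graphs of the $q^n$ linear functions on $\F_q^n$ make up most of a McFarland difference set, just as a Maiorana-McFarland bent function is a concatenation of affine functions. To pass through a non-split extension of $p$-groups, we need a concatenation with flat spectrum that has \emph{more} than $q^n$ members. The Walsh supports of its members then overlap, and the overlaps must be governed by the $p'$-part of the group. We first reduce the existence of such a concatenation to a counting condition, which compares the entries of integer arrays having a flat spectrum with the Walsh coefficients of functions over $\F_q$. We then satisfy this condition in two different ways.

Section~\ref{sec:pre} collects the notation and the known results that we use, including a tiling theorem. In Section~\ref{sec:bent}, we introduce bent families and carry out the reduction to the counting condition. This condition is verified for ternary arrays in Subsection~\ref{sub:ternary} and for arrays coming from Jacobi sums in Subsection~\ref{sub:jacobi}. The difference sets are assembled in Section~\ref{sec:ds}, and Section~\ref{sec:concl} lists the cases that remain open.

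\section{Preliminaries}\label{sec:pre}

All groups are finite and abelian. Throughout, $\F=\F_q$ has odd characteristic $p$, $\chi$ is a fixed nontrivial additive character of $\F$, and $\eta$ is the quadratic character, with $\eta(0)=0$. For $\mu\in\F^*$ we put $G(\mu)=\sum_{x\in\F}\chi(\mu x^2)$. Then $|G(\mu)|^2=q$ and $G(\alpha\mu)=\eta(\alpha)G(\mu)$ for $\alpha\in\F^*$. These and the other standard facts on Gauss and Jacobi sums can be found in~\cite[Chapter 5]{LN}. The bracket $[\,\cdot\,]$ equals $1$ if the enclosed statement is true and $0$ otherwise.

The \emph{Walsh transform} of $f\colon\F^n\to\F$ and its inversion formula are
\[
W_f(\mu,u)=\sum_{x\in\F^n}\chi\bigl(\mu(f(x)-u\cdot x)\bigr),\qquad
\chi(\mu f(x))=q^{-n}\sum_{u\in\F^n}W_f(\mu,u)\chi(\mu\,u\cdot x),
\]
where $\mu\in\F^*$. The \emph{direct sum} of $f$ and $f'$ is $(f\oplus f')(x,x')=f(x)+f'(x')$.

An \emph{affine map} between groups is a homomorphism followed by a translation. We will repeatedly use the fact that a character composed with an affine map is a character multiplied by a constant of modulus one.

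\subsection{Difference sets and seeds}

For a character $\theta$ of $G$ and $D\subseteq G$, write $\theta(D)=\sum_{g\in D}\theta(g)$.

\begin{lemma}\cite[Chapter VI]{BJL}\label{lem:char}
A subset $D$ of $G$ is a difference set of order $N$ if and only if $|\theta(D)|^2=N$ for every nontrivial character $\theta$ of $G$.
\end{lemma}

The prime $p$ is \emph{self-conjugate} modulo $w$ if some power of $p$ is congruent to $-1$ modulo the largest divisor of $w$ coprime to $p$. The next result is recalled only for comparison.

\begin{theo}\cite{MS}\label{th:MS}
Let $G$ contain a difference set with McFarland parameters, where $q$ is a power of an odd prime $p$. If $p$ is self-conjugate modulo the exponent of $G$, then the Sylow $p$-subgroup of $G$ is elementary abelian.
\end{theo}

\begin{rem}\label{rem:three}
For $q=3$ we have $\pi_d+1=(3^{d+1}+1)/2$, so the hypothesis of Theorem~\ref{th:MS} holds for every $d$.
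\end{rem}

The following notion, a variant of the covering extended building sets of~\cite{DJ}, lets us treat the three families at once.

\begin{defi}
A \emph{$(\sigma,\delta,\tau)$-seed} is a list of subsets $B_1,\dots,B_\sigma$ of $\F$, each of size $\delta$, such that for every nontrivial additive character $\theta$ of $\F$ exactly one of the sums $\theta(B_l)$ is nonzero, and this sum has modulus $\tau$.
\end{defi}

The single set $\{0\}$ is a $(1,1,1)$-seed. Chen's family rests on the seed below. It is usually given with one of its four sets replaced by the complement, which changes only the signs of the nontrivial character sums.

\begin{theo}\cite{Chen}\label{th:chen}
If $q=q_0^2$, where $q_0$ is a power of $3$ or an even power of an odd prime, then there is a $(4,\,q_0(q_0-1)/2,\,q_0)$-seed.
\end{theo}

\subsection{Tilings of vector spaces}

Let $S$ be a finite set. A \emph{copy} of $Y\subseteq S$ in $S^t$ is a set obtained by letting one coordinate range over $Y$ and fixing all the others.

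\begin{theo}\cite[Theorem 5]{GLT}\label{th:GLT}
Let $\cF$ be a family of subsets of a finite set $S$ and let $w$ be a positive integer. Suppose that, among the combinations of the indicator functions of members of $\cF$ with nonnegative integer coefficients, one is identically $w$ and one has all its values in $\{1,1+w,1+2w,\dots\}$. Then $S^t$ can be partitioned into copies of members of $\cF$, for some $t\ge1$.
\end{theo}

We need the following consequence.

\begin{lemma}\label{lem:tile}
Let $V$ be a finite vector space over $\F$, and let $\Sigma\subseteq V$ have size $p^a$, $a\ge1$. Then $V^t$ can be partitioned into copies of translates of $\Sigma$, for some $t\ge1$.
\end{lemma}

\begin{proof}
The indicator functions of the translates of $\Sigma$ span a nonzero vector space over $\F_p$, on which the $p$-group $V$ acts by translations. This space has a nonzero fixed vector, and hence contains the constant function $1$. Thus some integer combination $g$ of these indicator functions satisfies $g\equiv1\pmod p$ on $V$.

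Let $S=V^a$, and let $\cF$ consist of all copies in $V^a$ of translates of $\Sigma$. The sets $(\Sigma+v)\times\{x\}$, where $v\in V$ and $x\in V^{a-1}$, cover every point of $S$ exactly $p^a$ times. Furthermore, the function
\[
\sum_{i=1}^a g(x_i)\prod_{l<i}\bigl(1-g(x_l)\bigr)=1-\prod_{i=1}^a\bigl(1-g(x_i)\bigr)
\]
is an integer combination of indicator functions of members of $\cF$, and it is congruent to $1$ modulo $p^a$. Reducing its coefficients modulo $p^a$ makes them nonnegative. Theorem~\ref{th:GLT} now applies with $w=p^a$.
\end{proof}

\section{Bent families of positive excess}\label{sec:bent}

The concatenations needed for Theorem~\ref{th:main} are of the following kind.

\begin{defi}
Let $T$ be a subset of a group $K$. A family $(f_k)_{k\in T}$ of functions $\F^n\to\F$ is a \emph{bent family of excess $\rho$ over $K$} if
\[
\Bigl|\sum_{k\in T}\psi(k)W_{f_k}(\mu,u)\Bigr|^2=q^{2n+\rho}
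\]
for all $\mu\in\F^*$, all $u\in\F^n$, and all characters $\psi$ of $K$.
\end{defi}

\begin{rem}\label{rem:bent}
Averaging over $u$ and $\psi$ gives $|T|=q^{n+\rho}$. The linear functions on $\F^n$, indexed by any set $T$ of size $q^n$, form a bent family of excess $0$. If $(f_k)$ and $(f'_{k'})$ are bent families of excess $\rho$ and $\rho'$ over $K$ and $K'$, then $(f_k\oplus f'_{k'})$ is a bent family of excess $\rho+\rho'$ over $K\times K'$.
\end{rem}

It is therefore enough to reach excess $1$. Consider the matrix $(W_{f_k}(\mu,u))_{u,k}$. Each of its rows must have a flat Fourier transform on $K$, and each of its columns must be the Walsh transform of a function. We describe the admissible rows and columns separately.

\begin{defi}
A \emph{flat array of weight $w$} on a group $K_0$ is a function $X\colon K_0\to\Z$ such that $|\sum_{\gamma\in K_0}X(\gamma)\psi(\gamma)|^2=w$ for every character $\psi$ of $K_0$.
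\end{defi}

In this case $\sum_\gamma X(\gamma)^2=w$. Negatives and translates of $X$ are flat of the same weight. The array $X^{\otimes m}(\gamma_1,\dots,\gamma_m)=X(\gamma_1)\cdots X(\gamma_m)$ on $K_0^m$ is flat of weight $w^m$.

Put $\kappa_j(\mu)=q^{j/2}$ for even $j$, and $\kappa_j(\mu)=q^{(j-1)/2}G(\mu)$ for odd $j$. In both cases $|\kappa_j(\mu)|^2=q^j$.

\begin{defi}
A function $\varphi\colon\F^j\to\F$ is \emph{integral} if there are $a\colon\F^j\to\Z$ and $c\colon\F^j\to\F$ with
\[
W_\varphi(\mu,u)=\kappa_j(\mu)\,a(u)\,\chi(\mu c(u))\quad\text{for all }\mu\in\F^*,\ u\in\F^j.
\]
The integers $a(u)$ are the \emph{coefficients} of $\varphi$. The multiset of nonzero coefficients is the \emph{profile} of $\varphi$, denoted by $\prof(\varphi)$.
\end{defi}

Parseval's identity gives $\sum_u a(u)^2=q^j$. If $\varphi$ and $\varphi'$ are integral and one of them has an even number of variables, then $\varphi\oplus\varphi'$ is integral with coefficients $a(u)a'(u')$.

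\begin{ex}\label{ex:quad}
For $\alpha\in\F^*$, the function $\alpha x^2$ on $\F$ has Walsh transform $\eta(\alpha)G(\mu)\chi(-\mu u^2/(4\alpha))$. So it is integral, and all its coefficients equal $\eta(\alpha)$. The function $\varphi_0(x,y)=xy$ on $\F^2$ has Walsh transform $q\chi(-\mu uv)$ at $(u,v)$, so all its coefficients equal $1$.
\end{ex}

\begin{defi}
Let $K_0$ be a nontrivial group. A list $X_1,\dots,X_N$ of flat arrays on $K_0$ is \emph{matched} (over $\F$) if $N$ is a power of $q$ and, for some $j\ge1$, the following hold:
\begin{enumerate}[1)]
\item every $X_i$ has weight $q^{j+1}$;
\item for every $\gamma\in K_0$, the multiset of nonzero terms of $X_1(\gamma),\dots,X_N(\gamma)$ can be partitioned into profiles of integral functions on $\F^j$.
\end{enumerate}
\end{defi}

This condition only counts values, and it ignores where in $\F^j$ the coefficients are located. Nevertheless, it is sufficient. The proof uses the covering graph attached to the edge space of a graph, a standard voltage construction~\cite{GT}. The idea of separating the vertices of such a cover by edge coordinates appears, for a different purpose, in~\cite{AGS}.

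\begin{theo}\label{th:family}
If there is a matched list on $K_0$, then there is a bent family of excess $1$ over $K_0^M$, for some $M\ge1$.
\end{theo}

\begin{proof}
We write $K_0$ additively. First we construct a bipartite graph whose two vertex classes serve as rows and columns, although several rows may have the same label in $\F^j$ and several columns the same label in $K_0$. Then we remove these coincidences.

\medskip\noindent\emph{Step 1: the graph.}
Let $R=\{1,\dots,N\}\times\F^j\times\F$. For $r=(i,u,z)\in R$, put $X_r=X_i$, $u(r)=u$ and $z(r)=z$.

For each $\gamma\in K_0$, partition the set $\{i: X_i(\gamma)\ne0\}$ according to condition 2). Each part $I$ comes with an integral function $\varphi$, its maps $a$ and $c$, and a bijection $i\mapsto u_i$ from $I$ onto the support of $a$ such that $a(u_i)=X_i(\gamma)$. Let $S$ be the set of all quadruples $s=(\gamma,I,v,z)$, where $I$ is a part at $\gamma$ and $(v,z)\in\F^j\times\F$. For such an $s$, put
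\[
\gamma(s)=\gamma,\qquad \varphi_s(x)=\varphi(x)+v\cdot x+z,
\]
and join $s$ to the vertices $(i,\,u_i+v,\,c(u_i)+z)$ of $R$, for $i\in I$. This bipartite graph has two properties:
\begin{enumerate}[(a)]
\item the neighbours $r$ of a vertex $s\in S$ have pairwise distinct labels $u(r)$;
\item a vertex $r\in R$ has exactly one neighbour $s$ with $\gamma(s)=\gamma$ if $X_r(\gamma)\ne0$, and none otherwise.
\end{enumerate}
Property (a) holds because the $u_i$ are distinct. For (b), the first coordinate of $r$ determines the part $I$ at $\gamma$, and the other two coordinates then determine $v$ and $z$. Writing $\sim$ for adjacency, we obtain from the inversion formula
\begin{equation}\label{eq:base}
\chi(\mu\varphi_s(x))=q^{-j}\kappa_j(\mu)\sum_{r\sim s}X_r(\gamma(s))\,\chi\bigl(\mu(z(r)+u(r)\cdot x)\bigr).
\end{equation}

\medskip\noindent\emph{Step 2: the cover.}
Let $\cE$ be the edge set, and denote the ends of $e\in\cE$ by $r_e\in R$ and $s_e\in S$. We write $\mathbf 1_e$, $\mathbf 1_r$, $\mathbf 1_s$ for the standard basis vectors of $\F^{\cE}$ and of $\Omega=\F^{R\cup S}$. Let $\partial\colon\F^{\cE}\to\Omega$ be the linear map with $\partial\mathbf 1_e=\mathbf 1_{r_e}+\mathbf 1_{s_e}$.

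Put $\tilde R=R\times\F^{\cE}$ and $\tilde S=S\times\F^{\cE}$, and join $(r_e,y+\mathbf 1_e)$ to $(s_e,y)$ for all $e\in\cE$ and $y\in\F^{\cE}$. Projection to the first coordinate maps the neighbours of any vertex bijectively onto the neighbours of its image. The function $\beta\colon\tilde R\cup\tilde S\to\Omega$ given by
\[
\beta(r,y)=\partial y-\mathbf 1_r,\qquad \beta(s,y)=\partial y+\mathbf 1_s
\]
takes equal values at adjacent vertices.

Fix a nonzero $\gamma_0\in K_0$, and let
\[
V=\F^j\times\Omega\times(\F^j)^{\cE},\qquad K_1=K_0\times K_0^{\Omega}\times K_0^{\cE\times\F}.
\]
To every vertex $\xi$ of the cover, with second coordinate $y$, we attach affine maps $\Lambda_\xi\colon\F^j\to V$ and $\Theta_\xi\colon K_0\to K_1$ defined by
\begin{align*}
\Lambda_\xi(u)&=\Bigl(u,\ \beta(\xi),\ \bigl(y_e\,(u-u(r_e))\bigr)_{e\in\cE}\Bigr),\\
\Theta_\xi(\gamma)&=\Bigl(\gamma,\ \bigl([\beta(\xi)=\omega]\,\gamma_0\bigr)_{\omega\in\Omega},\ \bigl([y_e=\alpha]\,(\gamma-\gamma(s_e))\bigr)_{(e,\alpha)\in\cE\times\F}\Bigr).
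\end{align*}
The new labels of $\tilde r=(r,y)\in\tilde R$ and $\tilde s=(s,y')\in\tilde S$ are $\tilde u(\tilde r)=\Lambda_{\tilde r}(u(r))$ and $\tilde\gamma(\tilde s)=\Theta_{\tilde s}(\gamma(s))$. If $\tilde r\sim\tilde s$, then $y$ and $y'$ differ only at the edge $e=\{r,s\}$. For this edge, both $u(r)-u(r_e)$ and $\gamma(s)-\gamma(s_e)$ vanish. Hence
\begin{equation}\label{eq:local}
\tilde u(\tilde r)=\Lambda_{\tilde s}(u(r))\quad\text{and}\quad\tilde\gamma(\tilde s)=\Theta_{\tilde r}(\gamma(s))\qquad\text{whenever }\tilde r\sim\tilde s.
\end{equation}

We claim that $\tilde u$ and $\tilde\gamma$ are injective. Suppose that $\tilde u(r,y)=\tilde u(r',y')$. The first components give $u(r)=u(r')$. The third components show that $y-y'$ is supported on the edges $e$ with $u(r_e)=u(r)$. By (a), every vertex of $S$ lies on at most one such edge. The second components give $\partial(y-y')=\mathbf 1_r-\mathbf 1_{r'}$, which vanishes on $S$. It follows that $y=y'$, and then $r=r'$.

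Similarly, suppose that $\tilde\gamma(s,y)=\tilde\gamma(s',y')$. Then $\gamma(s)=\gamma(s')$, the vector $y-y'$ is supported on the edges $e$ with $\gamma(s_e)=\gamma(s)$, and $\partial(y-y')=\mathbf 1_{s'}-\mathbf 1_s$ vanishes on $R$. By (b), every vertex of $R$ lies on at most one such edge. So $y=y'$ and $s=s'$, which proves the claim.

For $\tilde s=(s,y)$, write $\Lambda_{\tilde s}(u)=Lu+v$ with $L$ linear over $\F$, and define $f_{\tilde s}\colon V\to\F$ by $f_{\tilde s}(x)=\varphi_s(L^{\mathsf T}x)+v\cdot x$. By Eq.~\eqref{eq:base} and the first identity in Eq.~\eqref{eq:local},
\[
\chi(\mu f_{\tilde s}(x))=q^{-j}\kappa_j(\mu)\sum_{\tilde r\sim\tilde s}X_r(\gamma(s))\,\chi\bigl(\mu(z(r)+\tilde u(\tilde r)\cdot x)\bigr).
\]
Let $\psi$ be a character of $K_1$. Multiply by $\psi(\tilde\gamma(\tilde s))$, sum over $\tilde s$, and interchange the summations. Using (b) and the second identity in Eq.~\eqref{eq:local}, we get
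\begin{equation}\label{eq:block}
\sum_{\tilde s\in\tilde S}\psi(\tilde\gamma(\tilde s))\,\chi(\mu f_{\tilde s}(x))=\sum_{\tilde r\in\tilde R}C_{\tilde r}\,\chi(\mu\,\tilde u(\tilde r)\cdot x),
\end{equation}
where
\[
C_{\tilde r}=q^{-j}\kappa_j(\mu)\chi(\mu z(r))\sum_{\gamma\in K_0}X_r(\gamma)\,\psi(\Theta_{\tilde r}(\gamma)).
\]
Since $X_r$ is flat and $\Theta_{\tilde r}$ is affine, we have $|C_{\tilde r}|^2=q^{-2j}q^jq^{j+1}=q$.

\medskip\noindent\emph{Step 3: the tiling.}
The set $\Sigma=\tilde u(\tilde R)$ has $Nq^{j+1+|\cE|}$ elements, which is a power of $p$. By Lemma~\ref{lem:tile}, some space $V^t=\F^n$ is partitioned into sets $\iota_l(\Sigma)+v_l$, where each $\iota_l\colon V\to V^t$ is a coordinate embedding. Choose pairwise distinct elements $k_l$ in a sufficiently large power $K_2$ of $K_0$. To the element $(\tilde\gamma(\tilde s),k_l)$ of $K_1\times K_2$ assign the function
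\[
f_{\tilde s,l}(x)=f_{\tilde s}(\iota_l^{\mathsf T}x)+v_l\cdot x,\qquad x\in\F^n.
\]
These elements are distinct, because $\tilde\gamma$ is injective. For a character $(\psi,\psi')$ of $K_1\times K_2$, Eq.~\eqref{eq:block} yields
\[
\sum_{\tilde s,l}\psi(\tilde\gamma(\tilde s))\psi'(k_l)\,W_{f_{\tilde s,l}}(\mu,u)=q^n\sum_{\tilde r,l}\psi'(k_l)\,C_{\tilde r}\,[\iota_l\tilde u(\tilde r)+v_l=u].
\]
As $\tilde u$ is injective, exactly one pair $(\tilde r,l)$ contributes for each $u\in\F^n$. The squared modulus of the sum is therefore $q^{2n+1}$. Since $K_1\times K_2$ is a power of $K_0$, the proof is complete.
\end{proof}

\section{Constructing matched lists}\label{sec:lists}

For McFarland parameters, the order of $K_0^M$ has to divide $\pi_d+1$. We will see in Section~\ref{sec:ds} that this can be arranged if the prime divisors of $|K_0|$ divide $q-1$, subject to a restriction at the prime $2$. This guides the choice of the groups below.

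\subsection{Matched lists from ternary arrays}\label{sub:ternary}

Flat arrays with entries in $\{0,\pm1\}$ are the same as group invariant weighing matrices. The following ones are classical~\cite{WW,Ipatov}, and we include the short proof.

\begin{lemma}\label{lem:ternary}
Let $Q$ be an odd prime power and let $m\ge3$ be odd. There is a flat array of weight $Q^{m-1}$ on $\F_{Q^m}^*/\F_Q^*$ with entries in $\{0,\pm1\}$.
\end{lemma}

\begin{proof}
Let $\eta_1$ and $\eta_m$ be the quadratic characters of $\F_Q$ and $\F_{Q^m}$, and let $\Tr$ be the relative trace. Since $m$ is odd, $\eta_m$ restricts to $\eta_1$. So $X(x)=\eta_m(x)\eta_1(\Tr x)$ is constant on the cosets of $\F_Q^*$. Let $\chi_1$ be a nontrivial additive character of $\F_Q$, and put $g=\sum_{\alpha}\eta_1(\alpha)\chi_1(\alpha)$. For a multiplicative character $\psi$ that is trivial on $\F_Q^*$, we have
\[
g\sum_{x\ne0}\psi(x)X(x)=\sum_{\alpha\in\F_Q^*}\eta_1(\alpha)\sum_{x\ne0}(\psi\eta_m)(x)\chi_1(\Tr(\alpha x))=(Q-1)\sum_{x\ne0}(\psi\eta_m)(x)\chi_1(\Tr x).
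\]
The character $\psi\eta_m$ is nontrivial, so the last sum has modulus $Q^{m/2}$. Since $|g|=Q^{1/2}$, the claim follows.
\end{proof}

\begin{prop}\label{prop:ternary}
There is a matched list over $\F$ on each of the following groups:
\begin{enumerate}[i)]
\item $K_0=\F_{q^3}^*/\F^*$;
\item $K_0=(\F^*/\F_Q^*)^m$, if $q=Q^m$ with $m\ge3$ odd.
\end{enumerate}
\end{prop}

\begin{proof}
In both cases there is a flat array $X$ on $K_0$ with entries in $\{0,\pm1\}$ and of weight $q^{j+1}$, where $j$ is odd. In case i), it is given by Lemma~\ref{lem:ternary}, and $j=1$. In case ii), it is the $m$-th tensor power of the array in that lemma, and $j=m-2$. Take the list consisting of $q^j$ copies of $X$. By Example~\ref{ex:quad}, the profile of the function $\varphi_0\oplus\dots\oplus\varphi_0\oplus\alpha x^2$ on $\F^j$ consists of $q^j$ copies of $\eta(\alpha)$. At each $\gamma$ with $X(\gamma)\ne0$, we choose $\alpha$ with $\eta(\alpha)=X(\gamma)$.
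\end{proof}

\begin{ex}
Let $q=3$ and $K_0=\Z_{13}$. The array equal to $1$ on $\{1,3,4,9,10,12\}$, to $-1$ on $\{7,8,11\}$, and to $0$ elsewhere is flat of weight $9$. Three copies of it form a matched list, the integral functions being $x^2$ and $-x^2$. The graph in Step 1 of the proof of Theorem~\ref{th:family} has $|R|=27$, $|S|=81$ and $243$ edges.
\end{ex}

\subsection{Matched lists from Jacobi sums}\label{sub:jacobi}

Part ii) of Proposition~\ref{prop:ternary} does not apply when $q$ is a prime, for example. As a substitute, we use an array on $\F^*\times\F^*$ in which all but $O(q)$ entries are $\pm1$.

\begin{lemma}\label{lem:jacobi}
The array
\[
X(x,y)=\eta\bigl((1+x-y)^2-4x\bigr)+[x=1]+[y=1]+[x=y]
\]
on $\F^*\times\F^*$ is flat of weight $q^2$. We have $X(1,1)=3+\eta(-3)$, and all other entries lie in $\{-1,0,1,2\}$. The numbers $t_1$ and $t_2$ of entries of absolute value $1$ and $2$ satisfy
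\[
q^2-7q\le t_1\le q^2,\qquad \tfrac12(3q-15)\le t_2\le\tfrac12(3q-7).
\]
\end{lemma}

\begin{proof}
For $x,y\in\F^*$, the number of pairs $(z,z')$ with $zz'=x$ and $(1-z)(1-z')=y$ equals $1+\eta((1+x-y)^2-4x)$. Thus the Fourier transform of $X$ at the character $(\psi_1,\psi_2)$ is
\[
J^2-(q-1)^2[\psi_1=\psi_2=1]+(q-1)\bigl([\psi_1=1]+[\psi_2=1]+[\psi_1\psi_2=1]\bigr),
\]
where $J=\sum_{z\ne0,1}\psi_1(z)\psi_2(1-z)$. If none of $\psi_1,\psi_2,\psi_1\psi_2$ is trivial, then $|J|^2=q$. If exactly one is trivial, then $J^2=1$ and the transform equals $q$. If all are trivial, then $J=q-2$ and the transform again equals $q$. Hence $X$ is flat of weight $q^2$.

Apart from $(1,1)$, entries larger than $1$ occur only on the three lines $x=1$, $y=1$ and $x=y$. There the first term of $X$ equals $\eta(1-4/y)$, $\eta(1-4/x)$ and $\eta(1-4x)$, respectively. In each case the argument runs through $\F\setminus\{1\}$, so it is a nonzero square exactly $(q-3)/2$ times. Taking the point $(1,1)$ into account gives the bounds on $t_2$. Finally, $q^2\ge t_1\ge q^2-4t_2-16\ge q^2-7q$.
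\end{proof}

To match the larger entries, we need integral functions whose coefficients have various sizes. They are supplied by functions that are linear on the lines through the origin of $\F^2$.

\begin{lemma}\label{lem:models}
Let $q>64$. There are integral functions on $\F^2$ with the following properties.
\begin{enumerate}[i)]
\item For $1\le b\le64$, a function $\varphi_b$ has one coefficient equal to $b$, and its remaining coefficients lie in $\{-1,0,1,2\}$, with at most $33q$ of them equal to $2$. The total number of coefficients equal to $2$ is $(q-1)/2$ for $\varphi_1$ and $q-2$ for $\varphi_2$.
\item A function $\varphi_*$ has all coefficients in $\{-1,0,1,2\}$, and at least $q^2/7$ of them equal $2$.
\item If $p=3$, a function $\varphi_\dagger$ has all coefficients in $\{-1,0,1,2,3\}$, and exactly $q/3$ of them equal $3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $g\colon\F\to\F$ and $g_\infty\in\F$, define $\varphi(x,y)=y\,g(x/y)$ for $y\ne0$, and $\varphi(x,0)=g_\infty x$. Summing over the $q+1$ lines through the origin gives $W_\varphi(\mu,(u,v))=q\,a(u,v)$, where
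\[
a(u,v)=\#\{t\in\F: g(t)=ut+v\}+[u=g_\infty]-1.
\]
So $\varphi$ is integral, and its coefficients are at least $-1$.

i) Choose $U\subseteq\F$ of size $b$ with $0\in U$, and with $1\in U$ if $b\ge2$. Let $g(t)=0$ on $U$, let $g(t)=t^2$ elsewhere, and let $g_\infty=0$. Then $a(0,0)=b$. For $(u,v)\ne(0,0)$, at most one of the $b+1$ conditions
\[
u=0,\qquad ut_0+v=0\quad(t_0\in U)
\]
holds. Hence $a(u,v)\le2$, with equality if and only if one of these conditions holds and $t^2=ut+v$ has two roots outside $U$. Under each condition, a given $t\notin U$ is a root for exactly one pair $(u,v)$. So equality occurs at most $(b+1)q/2\le33q$ times.

The condition with $t_0=0$ never gives equality, since then $0$ is a root. For $b=1$, the condition $u=0$ gives the $(q-1)/2$ nonzero squares $v$. For $b=2$, it gives the $(q-3)/2$ nonzero squares $v\ne1$. The condition with $t_0=1$ leads to $t^2-ut+u=0$ with $u\ne0$. Neither $0$ nor $1$ is a root, and there are two roots for exactly $(q-3)/2$ values of $u$. Together with $a(0,0)=2$, this makes $q-2$ coefficients of $\varphi_2$ equal to $2$.

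ii) Let $g(t)=1/(t^2-\nu)$, where $\nu$ is a nonsquare, and let $g_\infty=0$. The equation $(ut+v)(t^2-\nu)=1$ has at most three roots, and at most two if $u=0$. Thus $a(u,v)\le2$. Each of the $(q-1)^2$ ordered pairs $(t,t')$ with $t'\ne\pm t$ is a pair of roots for a unique $(u,v)$. Here $u\ne0$, and the cubic splits over $\F$. A repeated root $t_0$ determines $(u,v)$ through
\[
ut_0+v=g(t_0),\qquad u(t_0^2-\nu)+2t_0g(t_0)=0.
\]
So at most $2q$ ordered pairs belong to cubics with a repeated root. Consequently, at least $((q-1)^2-2q)/6\ge q^2/7$ of the cubics have three distinct roots.

iii) Let $g(t)=t^3$ and $g_\infty=1$. Then $a(u,v)\le3$, with equality exactly when $u=1$ and $v$ is one of the $q/3$ values of $t^3-t$.
\end{proof}

\begin{prop}\label{prop:jacobi}
If $q\equiv1\pmod4$ and $q>140$, then there is a matched list over $\F$ on $K_0=(\F^*)^6$.
\end{prop}

\begin{proof}
The hypothesis implies that $q\ge149$, and that $q\ge729$ if $p=3$. Let $Z=X^{\otimes3}$, where $X$ is the array of Lemma~\ref{lem:jacobi}. It is flat of weight $q^6$, so we work with $j=5$. Let $n_b$ be the number of entries of $Z$ of absolute value $b$, and put $\cB=\{b\ge1:n_b>0\}$. Then $\{1,2,4\}\subseteq\cB\subseteq\{1,\dots,64\}$, and $3\in\cB$ if and only if $p=3$. By Lemma~\ref{lem:jacobi},
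\begin{equation}\label{eq:counts}
\begin{gathered}
\tfrac92q^5-86q^4\le n_2=3t_2t_1^2\le\tfrac92q^5,\qquad n_3\le3q^4,\qquad n_4\le3t_2^2t_1+3t_1^2\le10q^4,\\
\sum_{b>4}n_b\le(t_2+1)^3+3(2t_2+1)t_1\le13q^3.
\end{gathered}
\end{equation}

Let $\cL$ be the following list of integral functions on $\F^4$:
\[
\varphi_b\oplus\varphi_0\ \ (b\in\cB\cup\{0\}),\qquad\varphi_*\oplus\varphi_0,\qquad\varphi_*\oplus\varphi_*,\qquad\text{and }\varphi_\dagger\oplus\varphi_0\text{ if }p=3.
\]
For $f\in\cL$, let $n_b(f)$ be the number of its coefficients of absolute value $b$. For $b\ge1$ this number vanishes unless $b\in\cB$, and $\sum_bb^2n_b(f)=q^4$. In particular, $n_2(f)\le q^4/4$. Let $f^\pm=f\oplus\alpha x^2$ with $\eta(\alpha)=\pm1$; these are integral functions on $\F^5$. We identify multisets of nonzero integers with combinations of basis vectors $\mathbf e_b$, $b\ne0$, and we put $\mathbf e_0=0$.

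\medskip\noindent\emph{Claim 1. For $b\in\cB$, the vectors $q^5\mathbf e_b$ and $q^5\mathbf e_{-b}$ are integer combinations of the vectors $\prof(f^\pm)$, $f\in\cL$.}

For $f=\varphi_0\oplus\varphi_0$ we have $\prof(f^\pm)=q^5\mathbf e_{\pm1}$. For $f=\varphi_b\oplus\varphi_0$ we have $q^2\prof(f^+)=q^5\prof(\varphi_b)$. By Lemma~\ref{lem:models}, the vector $2\prof(\varphi_1)-\prof(\varphi_2)$ equals $\mathbf e_2$ plus an integer combination of $\mathbf e_{\pm1}$. For $b\ge3$, the vector $\prof(\varphi_b)$ equals $\mathbf e_b$ plus an integer combination of $\mathbf e_{\pm1}$ and $\mathbf e_2$. This gives $q^5\mathbf e_b$, and interchanging $f^+$ and $f^-$ gives $q^5\mathbf e_{-b}$.

\medskip\noindent\emph{Claim 2. There are positive rational numbers $w_f$ such that $n_b=\sum_{f\in\cL}w_fn_b(f)$ for all $b\in\cB$.}

We choose the multipliers $w_f$ successively. For $b>4$, give $\varphi_b\oplus\varphi_0$ the multiplier $n_b/q^2$. This settles the equations with $b>4$, and by Eq.~\eqref{eq:counts} these multipliers add up to at most $13q$. For $b\in\cB$ with $b\le4$, give $\varphi_b\oplus\varphi_0$ a sufficiently small rational multiplier $\varepsilon>0$.

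The equation for $b=4$ now determines the multiplier of $\varphi_*\oplus\varphi_*$. It is positive and at most $10q^4/(q^4/49)=490$. If $p=3$, the equation for $b=3$ determines the multiplier of $\varphi_\dagger\oplus\varphi_0$. It is positive and at most $3q^4/(q^3/3)=9q$. The functions treated so far contribute at most
\[
13q\cdot33q^3+490\cdot\tfrac14q^4+[p=3]\,9q\cdot\tfrac14q^4+O(\varepsilon)<552q^4+[p=3]\,\tfrac94q^5
\]
to the equation for $b=2$. By Eq.~\eqref{eq:counts} and our lower bounds on $q$, this is less than $n_2$. So that equation gives $\varphi_*\oplus\varphi_0$ a positive multiplier, which is at most $\frac92q^5/(q^4/7)<32q$.

The multipliers chosen so far add up to less than $54q+491<q^2$. Give $\varphi_0\oplus\varphi_0$ the positive multiplier that makes their sum equal to $q^2$. Then $\sum_bb^2\sum_fw_fn_b(f)=q^6=\sum_bb^2n_b$, so the equation for $b=1$ follows from the others. This proves Claim 2.

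\medskip
Claim 2 can be rewritten as
\begin{equation}\label{eq:cone}
\sum_{b\in\cB}n_b(\mathbf e_b+\mathbf e_{-b})=\sum_{f\in\cL}\frac{w_f}{q}\bigl(\prof(f^+)+\prof(f^-)\bigr).
\end{equation}
Choose an integer $m\ge5$ and a positive integer $w$ coprime to $p$ such that all the numbers $q^{m-1}ww_f$ are integers. Since $q$ is coprime to $2w|K_0|$, there are arbitrarily large multiples $N_0$ of $w$ for which $1+2N_0|K_0|$ is a power of $q$. Form a list that contains each of the $|K_0|$ translates of $Z$ and each of the $|K_0|$ translates of $-Z$ exactly $q^mN_0$ times, together with $q^m$ further copies of $Z$. Its length is a power of $q$. Its nonzero values at $\gamma$ form the multiset
\[
q^m\mathbf e_{Z(\gamma)}+q^mN_0\sum_{b\in\cB}n_b(\mathbf e_b+\mathbf e_{-b}).
\]
By Claim 1, the first term is an integer combination of the vectors $\prof(f^\pm)$ with coefficients independent of $N_0$. By Eq.~\eqref{eq:cone}, the second term is their combination with the positive integer coefficients $q^{m-1}N_0w_f$. For large $N_0$, all coefficients of the sum are nonnegative, for every $\gamma\in K_0$. Hence the list is matched.
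\end{proof}

\section{Difference sets with a prescribed direct factor}\label{sec:ds}

We now turn bent families into difference sets. As in the recursion of Davis and Jedwab~\cite{DJ}, we distribute the characters of $P$ along a chain of subgroups. At each link of the chain, a Maiorana-McFarland term $x\cdot y$ removes the effect of a possibly non-split extension. This makes the character sums too small by a power of $q$, and the excess of the bent family restores their size.

For $D\subseteq P\times K$ and $k\in K$, the \emph{fibre} of $D$ over $k$ is $D_k=D\cap(P\times\{k\})$.

\begin{theo}\label{th:assemble}
Suppose that there are a matched list over $\F$ on $K_0$ and a $(\sigma,\delta,\tau)$-seed. For every abelian $p$-group $A$ there are integers $M_0$ and $d_0$ with the following property. Let $d\ge d_0$, let $P=A\times\Z_p^s$ have order $q^{d+1}$, and let $K$ be a group of order at least $\sigma\pi_d$ containing $K_0^{M_0}$. Then there is a set $D\subseteq P\times K$ such that:
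\begin{enumerate}[1)]
\item exactly $\sigma\pi_d$ fibres of $D$ are nonempty, and each of them has size $\delta q^d$;
\item $|\theta(D)|=\tau q^d$ for every character $\theta$ of $P\times K$ that is nontrivial on $P$;
\item there is a nonempty fibre $D_{k_0}$ such that every such $\theta$ satisfies $\theta(D_{k_0})=0$ or $\theta(D\setminus D_{k_0})=0$.
\end{enumerate}
\end{theo}

\begin{proof}
Let $B_1,\dots,B_\sigma$ be the seed, $q=p^\ell$ and $|A|=p^e$. Replacing $A$ by $A\times\Z_p^2$ if necessary, we may assume that $h=e-1$ is positive. By Theorem~\ref{th:family} and Remark~\ref{rem:bent}, there is a bent family $(f_k)_{k\in T}$ of excess $2h$ over a power $K_*$ of $K_0$. Let $\F^n$ be the domain of its members, so that $|T|=q^{n+2h}$. Put $d_0=3h+n$. Choose $M_1\ge1$ with $(1-|T|/|K_*|)^{M_1}\le q^{-e-1}$, and define $M_0$ by $K_0^{M_0}=K_*^{M_1}$.

Call the image of $T$ under an injective affine map $K_*\to K$ a \emph{tile}. The elements of $K_*^{M_1}$ having a coordinate in $T$ are partitioned into tiles, by letting the first such coordinate range over $T$. Doing the same in every coset of $K_*^{M_1}$, we find disjoint tiles in $K$ whose union has size at least
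\begin{equation}\label{eq:room}
(1-q^{-e-1})\sigma\pi_d\ \ge\ \sigma(\pi_d-\pi_{d-e}).
\end{equation}
Here we used $\pi_{d-e}\ge q^{d-e}\ge q^{-e-1}\pi_d$.

Take a composition series $0=A_0<A_1<\dots<A_e=A$, and put $N_i=A_i\times\Z_p^{i(\ell-1)}$. These groups form a chain whose factors $N_i/N_{i-1}$ are isomorphic to $(\F,+)$. We identify $P$ with $N_e\times\F^t$, where $t=d+1-e\ge2h+n$. Say that a nontrivial character of $P$ has \emph{level} $i\le e$ if it is trivial on $N_{i-1}$ but not on $N_i$, and level $e+1$ if it is trivial on $N_e$.

\medskip\noindent\emph{Levels $1\le i\le e$.}
Put $m_i=t-(i-1)-h-n\ge0$, and write
\[
P/N_{i-1}=H\times\F^h\times\F^n\times\F^{m_i},\qquad H=(N_e/N_{i-1})\times\F^{i-1}.
\]
Identify the subgroup $N_i/N_{i-1}$ of $H$ with $\F$. It has index $q^h$ in $H$, so we can choose coset representatives $g_y$ indexed by $y\in\F^h$. For $v\in\F^{m_i}$, $1\le l\le\sigma$ and $k\in T$, let $E_{i,v,l,k}$ be the preimage in $P$ of the set of all elements
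\[
\bigl(g_y+(x\cdot y+f_k(x')+v\cdot x''+z),\ x,\ x',\ x''\bigr),
\]
where $x,y\in\F^h$, $x'\in\F^n$, $x''\in\F^{m_i}$ and $z\in B_l$. This preimage meets every coset of $N_i$ in exactly $\delta$ cosets of $N_{i-1}$. Hence it has size $\delta q^d$, and every nontrivial character of level different from $i$ sums to zero on it.

Let $\theta$ have level $i$. Viewed on $P/N_{i-1}$, it restricts to $z\mapsto\chi(\mu z)$ on $N_i/N_{i-1}$, for some $\mu\ne0$. So it can be written as
\[
\theta(g,x,x',x'')=\theta_H(g)\,\chi\bigl(-\mu(u\cdot x+u'\cdot x'+u''\cdot x'')\bigr).
\]
The sum over $x$ vanishes unless $y=u$, and the sum over $x''$ vanishes unless $v=u''$. Therefore
\begin{equation}\label{eq:level}
\theta(E_{i,v,l,k})=[v=u'']\;q^{i-1+h+m_i}\,\theta_H(g_u)\,\theta_H(B_l)\,W_{f_k}(\mu,u').
\end{equation}

To each triple $(i,v,l)$ assign its own tile $\Theta_{i,v,l}(T)$, and define the \emph{block}
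\[
\bigcup_{k\in T}E_{i,v,l,k}\times\{\Theta_{i,v,l}(k)\}.
\]
The required tiles occupy $\sigma\sum_{i=1}^eq^{m_i+n+2h}=\sigma\sum_{i=1}^eq^{d+1-i}=\sigma(\pi_d-\pi_{d-e})$ elements of $K$, so there are enough tiles by Eq.~\eqref{eq:room}.

Consider a character $(\theta,\psi)$ of $P\times K$ with $\theta$ of level $i$. By Eq.~\eqref{eq:level}, it sums to zero on all these blocks except one, namely the block of level $i$ with $v=u''$ and $\theta_H(B_l)\ne0$. Since $(f_k)$ is a bent family and $\Theta_{i,v,l}$ is affine, the sum over this block has modulus
\[
q^{i-1+h+m_i}\cdot\tau\cdot q^{n+h}=\tau q^{t+h}=\tau q^d.
\]

\medskip\noindent\emph{Level $e+1$.}
Here we use the classical construction. Let $v$ range over representatives of the $\pi_{d-e}$ one-dimensional subspaces of $\F^t$. For each $v$ and $l$, place the set
\[
N_e\times\{x\in\F^t: v\cdot x\in B_l\}
\]
over an element of $K$ that has not been used so far, and regard this fibre as a block. There is room for this because $|K|\ge\sigma\pi_d$. Each of these blocks has size $\delta q^d$, and characters of level at most $e$ sum to zero on it. A character of level $e+1$ has the form $x\mapsto\chi(\mu\,v\cdot x)$ for a unique representative $v$ and a unique $\mu\ne0$. So its sum is nonzero on exactly one of these blocks, where it has modulus $\tau q^d$.

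\medskip
Let $D$ be the union of all the blocks. Then 1) holds by construction. Every character that is nontrivial on $P$ has a nonzero sum on exactly one block, and this sum has modulus $\tau q^d$. This proves 2). It also proves 3), with $D_{k_0}$ any block of level $e+1$.
\end{proof}

It remains to choose $d$ and $K$. We use the theorem of Hull and Dobell~\cite{HD} in the following form: if every prime divisor of $w$ divides $q-1$, and if $4\mid q-1$ whenever $4\mid w$, then $x\mapsto qx+1$ permutes $\Z_w$ in a single cycle.

\begin{proof}[Proof of Theorem~\ref{th:main}]
In case i), write $q=Q^m$ with $m\ge3$ odd, and take $K_0$ from part ii) of Proposition~\ref{prop:ternary}. Its order is a power of the odd divisor $1+Q+\dots+Q^{m-1}$ of $q-1$. In case ii), take $K_0=(\F^*)^6$ from Proposition~\ref{prop:jacobi}. In both cases we use the seed $\{0\}$.

Let $M_0$ and $d_0$ be given by Theorem~\ref{th:assemble}, and put $w=|K_0|^{M_0}$. The theorem of Hull and Dobell applies to $w$. Since $\pi_{d+1}=q\pi_d+1$, there are infinitely many $d\ge d_0$ with $w\mid\pi_d+1$. For such a $d$, let $K=K_0^{M_0}\times\Z_{(\pi_d+1)/w}$, and let $D\subseteq P\times K$ be the set provided by Theorem~\ref{th:assemble}. It has $q^d\pi_d$ elements and exactly one empty fibre, say over $k_1$. Characters that are nontrivial on $P$ have sums of modulus $q^d$ on $D$. A nontrivial character that is trivial on $P$ comes from a character $\psi$ of $K$, and its sum is $-q^d\psi(k_1)$. By Lemma~\ref{lem:char}, $D$ is a difference set with McFarland parameters.

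In cases iii) and iv), take $K_0$ of order $q^2+q+1$ from part i) of Proposition~\ref{prop:ternary}. Use the seed $\{0\}$ in case iii), and the seed of Theorem~\ref{th:chen} in case iv). In both cases $q-2\delta=\tau$. The number $w=|K_0|^{M_0}$ is coprime to $q$. It divides $\pi_d$ whenever $d+1$ is a multiple of the order of $q$ modulo $w(q-1)$. For such a $d\ge d_0$, let $K=K_0^{M_0}\times\Z_{\sigma\pi_d/w}$, and take $D$ and $k_0$ from Theorem~\ref{th:assemble}. Now all fibres of $D$ have size $\delta q^d$.

Let $D'$ be obtained from $D$ by replacing $D_{k_0}$ with its complement in $P\times\{k_0\}$. If $\theta$ is nontrivial on $P$, then $\theta(D')=\theta(D\setminus D_{k_0})-\theta(D_{k_0})$, which has modulus $\tau q^d$ by 2) and 3). If $\theta$ comes from a nontrivial character $\psi$ of $K$, then $\theta(D')=(q-2\delta)q^d\psi(k_0)$, which has the same modulus. Hence $D'$ is a difference set of size $q^d(\sigma\delta\pi_d+\tau)$ and order $\tau^2q^{2d}$ in a group of order $\sigma q^{d+1}\pi_d$. These are the Spence parameters in case iii) and the Chen parameters in case iv).

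In all four cases $|K|$ is congruent to $1$, $2$ or $4$ modulo $p$. So $P=A\times\Z_p^s$ is the Sylow $p$-subgroup of $P\times K$.
\end{proof}

\begin{rem}
If $A$ is not elementary abelian, then the groups in Theorem~\ref{th:main} have no elementary abelian subgroup of order $q^{d+1}$. Thus our difference sets are inequivalent to all those constructed in~\cite{McF,Spence,Chen}, and in particular they are examples of the kind requested in~\cite[Open Problem 20]{PPZK}. Taking $q=p^3$ shows, for every odd prime $p$, that self-conjugacy cannot be omitted from Theorem~\ref{th:MS}.
\end{rem}

\section{Conclusion and open problems}\label{sec:concl}

We have shown that, in odd characteristic, the McFarland, Spence and Chen parameters do not in general force the Sylow $p$-subgroup of an abelian group to be elementary abelian. For each $q$ covered by Theorem~\ref{th:main}, every finite abelian $p$-group occurs as a direct factor, so the exponent of this subgroup is unbounded while $q$ stays fixed. The essential tool is Theorem~\ref{th:family}, which produces bent families of positive excess from a counting condition.

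For McFarland parameters, our result does not cover every odd $q$. The value $q=3$ is a genuine exception. The undecided values are the primes $q>3$ congruent to $3$ modulo $4$, the primes below $140$ congruent to $1$ modulo $4$, and $q\in\{9,25,49,81,121\}$. When $q\equiv3\pmod4$, the number $\pi_d+1$ is never divisible by $4$, so the group in Proposition~\ref{prop:jacobi} is not available.

\begin{op}
For these values of $q$, decide whether an abelian group containing a difference set with McFarland parameters must have an elementary abelian Sylow $p$-subgroup.
\end{op}

The covering and tiling steps make $d$ very large, and both $P$ and $K$ have large rank in our examples.

\begin{op}
Find small examples. For fixed $q$, determine how fast the exponent of the Sylow $p$-subgroup can grow with $d$.
\end{op}

\begin{thebibliography}{99}

\bibitem{ACP} K.~T. Arasu, Y.~Q. Chen and A. Pott, On abelian $(2^{2m+1}(2^{m-1}+1),2^m(2^m+1),2^m)$-difference sets, arXiv:math/0508086 (2005).

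\bibitem{ADJS} K.~T. Arasu, J.~A. Davis, J. Jedwab and S.~K. Sehgal, New constructions of Menon difference sets, \emph{J. Combin. Theory Ser. A} 64 (1993), 329--336.

\bibitem{AM} K.~T. Arasu and S.~L. Ma, Abelian difference sets without self-conjugacy, \emph{Des. Codes Cryptogr.} 15 (1998), 223--230.

\bibitem{AGS} G. Arzhantseva, E. Guentner and J. \v{S}pakula, Coarse non-amenability and coarse embeddings, \emph{Geom. Funct. Anal.} 22 (2012), 22--36.

\bibitem{BJL} T. Beth, D. Jungnickel and H. Lenz, \emph{Design Theory}, 2nd ed., Cambridge University Press, 1999.

\bibitem{Chen} Y.~Q. Chen, On the existence of abelian Hadamard difference sets and a new family of difference sets, \emph{Finite Fields Appl.} 3 (1997), 234--256.

\bibitem{DJ} J.~A. Davis and J. Jedwab, A unifying construction for difference sets, \emph{J. Combin. Theory Ser. A} 80 (1997), 13--78.

\bibitem{GT} J.~L. Gross and T.~W. Tucker, \emph{Topological Graph Theory}, Wiley, 1987.

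\bibitem{GLT} V. Gruslys, I. Leader and I. Tomon, Partitioning the Boolean lattice into copies of a poset, \emph{J. Combin. Theory Ser. A} 161 (2019), 81--98; arXiv:1609.02520.

\bibitem{HD} T.~E. Hull and A.~R. Dobell, Random number generators, \emph{SIAM Rev.} 4 (1962), 230--254.

\bibitem{Ipatov} V.~P. Ipatov, Ternary sequences with ideal periodic autocorrelation properties, \emph{Radio Eng. Electron. Phys.} 24 (1979), 75--79.

\bibitem{Kraemer} R.~G. Kraemer, Proof of a conjecture on Hadamard 2-groups, \emph{J. Combin. Theory Ser. A} 63 (1993), 1--10.

\bibitem{LN} R. Lidl and H. Niederreiter, \emph{Finite Fields}, 2nd ed., Cambridge University Press, 1997.

\bibitem{MS} S.~L. Ma and B. Schmidt, The structure of the abelian groups containing McFarland difference sets, \emph{J. Combin. Theory Ser. A} 70 (1995), 313--322.

\bibitem{McF} R.~L. McFarland, A family of difference sets in non-cyclic groups, \emph{J. Combin. Theory Ser. A} 15 (1973), 1--10.

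\bibitem{OS} C.~Y. Ong and B. Schmidt, Butson Hadamard matrices from pairs of Gauss sums, arXiv:2609.22754 (2026).

\bibitem{PPZK} E. Pasalic, A. Polujan, F. Zhang and S. Kudin, Bent functions and the completed Maiorana-McFarland class, arXiv:2608.21461 (2026).

\bibitem{Sch99} B. Schmidt, Cyclotomic integers and finite geometry, \emph{J. Amer. Math. Soc.} 12 (1999), 929--952.

\bibitem{Sch26} B. Schmidt, A family of Gauss type Hadamard difference sets, arXiv:2609.07088 (2026).

\bibitem{WW} J. Seberry Wallis and A.~L. Whiteman, Some results on weighing matrices, \emph{Bull. Austral. Math. Soc.} 12 (1975), 433--447.

\bibitem{Spence} E. Spence, A family of difference sets, \emph{J. Combin. Theory Ser. A} 22 (1977), 103--106.

\end{thebibliography}
\end{document}
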